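\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{th:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{On exceptional cliques of quadratic size: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider exceptional cliques of integer matrices, that is, sets in which any two distinct matrices differ by a matrix of determinant $\pm1$. Boutros, Cascudo, Cramer, van Gent and Xing used cyclic algebras over cyclotomic fields to obtain such a set of size $(p-1)^2$ in dimension $(p-1)(q-1)/4$, for all distinct odd primes $p,q$ with $p\not\equiv\pm1\pmod q$. We give a short, self-contained proof of their theorem that uses no algebraic number theory. The matrices are given by a closed formula, with entries of absolute value at most $4$, and the determinant of each difference is evaluated directly.
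\end{abstract}

\maketitle

\section{Introduction}

A subset of a ring $R$ is called an \emph{exceptional clique} if any two of its distinct elements differ by a unit, and $\omega(R)$ denotes the supremum of the sizes of such subsets. The notion goes back to Lenstra \cite{Lenstra}, for whom it was a tool to show that number fields are Euclidean. It was developed further in \cite{LM,LN}. In particular, Leutbecher and Niklasch \cite{LN} found for each odd prime $p$ a clique of size $p-1$ in $\Z[\eta_p]$, where $\eta_p=2\cos(2\pi/p)$.

Interest in the case $R=\Mat_m(\Z)$ comes from black-box secret sharing and from zero-knowledge proofs; see \cite[Section~13]{BCCGX} for an account. The clique of Leutbecher and Niklasch gives a lower bound that is linear in $m$. Boutros, Cascudo, Cramer, van Gent and Xing recently obtained a quadratic one for infinitely many $m$. The purpose of this note is to give a simpler proof of their main result \cite[Theorem~6.5]{BCCGX}, which reads as follows.

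\begin{maintheorem}
If $p\neq q$ are odd primes with $p\not\equiv\pm1\pmod q$, then the ring $\Mat_{(p-1)(q-1)/4}(\Z)$ has an exceptional clique with $(p-1)^2$ elements.
\end{maintheorem}

The proof in \cite{BCCGX}, the only earlier one known to us, takes place in the cyclic algebra of the extension $\Q(\eta_p,\eta_q)/\Q(\eta_q)$, with Galois group $\langle\sigma\rangle$. Its clique consists of the elements $x+y(\eta_p-\eta_q)\sigma$, where $x$ and $y$ run through the clique of \cite{LN}. Besides the theorem of \cite{LN}, it uses a criterion for invertibility in terms of relative norms, a computation with cyclotomic units to show that the criterion is met, and the action of the algebra on a ring of integers to return to matrices.

Our matrices are modelled on these elements, and the credit for their design belongs to \cite{BCCGX}. What we contribute is a closed formula and a more direct verification, which rest on three observations. Firstly, the matrices can be defined by summing a function along arithmetic progressions. Their size and their integrality are then evident, and no field, ring of integers or algebra has to be introduced. Secondly, in a basis of sine functions each difference splits into blocks whose determinants have only two terms. This treats all pairs of matrices at once and replaces the invertibility criterion. Thirdly, the two arithmetic inputs of the original proof, the theorem of \cite{LN} and the unit computation in \cite[Lemma~6.4]{BCCGX}, come down to one and the same fact about cotangents. We prove it in three lines and use it once modulo $p$ and once modulo $q$. As a by-product, the entries of the matrices are bounded independently of $p$ and $q$ (Remark~\ref{rem:entries}).

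The tools are classical. The products of sines are those of Eisenstein's proof of quadratic reciprocity \cite{Eisenstein}, see also \cite[Appendix to Chapter~I]{Serre}. Computing a determinant on a grid in a basis of sines is familiar from the enumeration of domino tilings \cite{Kasteleyn}, and these two subjects were brought together in \cite{KKN}. Our proof does not depend on any of the cited results.

Section~\ref{sec:preliminaries} contains the two product formulas that we need. In Section~\ref{sec:progressions} we define the matrices and prove the theorem, and we close with an example and a comparison with \cite{BCCGX}.

\section{Preliminaries}\label{sec:preliminaries}

Recall that the units of $\Mat_m(\Z)$ are the matrices of determinant $\pm1$. In this section $r$ is an odd prime.

\begin{definition}
A \emph{half-system modulo $r$} is a set $\Theta$ of $(r-1)/2$ real numbers such that the numbers $e^{\pm i\theta}$ with $\theta\in\Theta$ are precisely the $r$-th roots of unity different from $1$.
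\end{definition}

\begin{lemma}\label{lem:products}
Let $\Theta$ be a half-system modulo $r$.
\begin{enumerate}
\item If the integers $d$ and $d'$ are non-zero and distinct modulo $r$, then
\[\prod_{\theta\in\Theta}\sin\theta\,(\cot d\theta-\cot d'\theta)=\pm1.\]
\item If $t\in\R$ and $\sin t\neq0$, then
\[\prod_{\theta\in\Theta}(2\cos 2t-2\cos\theta)=\frac{\sin rt}{\sin t}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $r\nmid c$, then multiplication by $c$ permutes $\Theta$ up to signs and multiples of $2\pi$, so that $\prod_\theta|\sin c\theta|=\prod_\theta|\sin\theta|\neq0$. This gives (i), because
\[\sin\theta\,(\cot d\theta-\cot d'\theta)=\frac{\sin\theta\cdot\sin((d'-d)\theta)}{\sin d\theta\cdot\sin d'\theta}.\]
For (ii), put $z=e^{2it}$. The factor at $\theta$ equals $z^{-1}(z-e^{i\theta})(z-e^{-i\theta})$, so the product is $z^{-(r-1)/2}(z^r-1)/(z-1)=\sin rt/\sin t$.
\end{proof}

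\section{Cliques from arithmetic progressions}\label{sec:progressions}

In this section $p$ and $q$ are odd primes and $g\in\Z$ is a primitive root modulo $p$. We write $n=(p-1)/2$ and $m=(p-1)(q-1)/4$.

Let $V$ be the space of functions $f\colon\F_p\times\F_q\to\R$ that are odd in each variable. As coordinates on $V$ we take the $m$ values $f(x,y)$ with $1\leq x\leq(p-1)/2$ and $1\leq y\leq(q-1)/2$. Every value of $f$ is then either $0$ or, up to sign, a coordinate.

\begin{definition}\label{def:matrices}
For $a,b\in\{1,\dotsc,p-1\}$ we define linear maps $C_a$, $T$ and $M_{a,b}$ on $V$ by
\begin{align*}
(C_af)(x,y)&=\sum_{j=1}^{a-1}f\Big(x-1+\frac{2j}{a},\,y\Big),\\
(Tf)(x,y)&=f(gx,y+2)+f(gx,y-2)-f(gx+1,y)-f(gx-1,y),\\
M_{a,b}&=C_a+TC_b,
\end{align*}
where the division by $a$ takes place in $\F_p$.
\end{definition}

In words, $C_a$ goes from $x-1$ to $x+1$ in $a$ equal steps and adds up the values at the intermediate points. The shifts in these formulas are symmetric about $0$, so $C_af$ and $Tf$ are again odd in each variable. The formulas have integer coefficients, so in our coordinates $M_{a,b}\in\Mat_m(\Z)$.

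To compute determinants we use another basis. Put $s_j=2\pi g^j/p$ and
\[\Theta_p=\{s_0,\dotsc,s_{n-1}\},\qquad \Theta_q=\{2\pi j/q \mid 1\leq j\leq(q-1)/2\}.\]
These are half-systems modulo $p$ and $q$, the former because $g$ is a primitive root and $g^n\equiv-1\pmod p$. For $s\in\frac{2\pi}{p}\Z$ and $t\in\frac{2\pi}{q}\Z$ let $w_{s,t}\in V$ be the function
\[w_{s,t}(x,y)=\sin sx\cdot\sin ty.\]
The $m$ functions $w_{s,t}$ with $s\in\Theta_p$ and $t\in\Theta_q$ are non-zero and pairwise orthogonal, and hence form a basis of $V$.

\begin{lemma}\label{lem:action}
Let $s\in\Theta_p$ and $t\in\Theta_q$, and let $d\in\Z$ be an inverse of $a$ modulo $p$. Then
\[C_aw_{s,t}=(\sin s\cot ds-\cos s)\,w_{s,t}\quad\text{and}\quad Tw_{s,t}=(2\cos2t-2\cos s)\,w_{gs,t}.\]
\end{lemma}
\begin{proof}
The formula for $T$ follows from $\sin(A+B)+\sin(A-B)=2\sin A\cos B$. Since the shifts $(2j-a)d$ in $C_a$ are symmetric about $0$, the same identity shows that $C_a$ multiplies $w_{s,t}$ by
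\[\sum_{j=1}^{a-1}\cos((2j-a)ds)=\sum_{j=1}^{a-1}\frac{\sin((2j-a+1)ds)-\sin((2j-a-1)ds)}{2\sin ds}=\frac{\sin((a-1)ds)}{\sin ds}.\]
As $ads\equiv s\pmod{2\pi}$, this equals $\sin(s-ds)/\sin ds=\sin s\cot ds-\cos s$.
\end{proof}

\begin{proposition}\label{prop:determinant}
If $(a,b)\neq(a',b')$, then there are $\alpha,\beta\in\{-1,0,1\}$, not both zero, such that
\[\det(M_{a,b}-M_{a',b'})=\prod_{t\in\Theta_q}\Big(\alpha+\beta\,\frac{\sin pt}{\sin t}\Big).\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:action}, the maps $C_a-C_{a'}$ and $C_b-C_{b'}$ multiply $w_{s_j,t}$ by numbers $u_j$ and $v_j$ that do not depend on $t$. Put
\[\alpha=u_0\dotsm u_{n-1}\quad\text{and}\quad\beta=(-1)^nv_0\dotsm v_{n-1}.\]
If $a=a'$, then $\alpha=0$. Otherwise $u_j=\sin s_j\,(\cot ds_j-\cot d's_j)$, where $d,d'$ are inverses of $a,a'$ modulo $p$, and $\alpha=\pm1$ by Lemma~\ref{lem:products}(i). In the same way $\beta=0$ if $b=b'$, and $\beta=\pm1$ otherwise.

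The difference $D=M_{a,b}-M_{a',b'}$ satisfies
\[Dw_{s_j,t}=u_j\,w_{s_j,t}+v_j(2\cos2t-2\cos s_j)\,w_{s_{j+1},t}\qquad(0\leq j<n),\]
where $w_{s_n,t}=-w_{s_0,t}$. Thus $D$ is block diagonal, with one $n\times n$ block for each $t\in\Theta_q$. For $n\geq2$, only the identity and one $n$-cycle contribute to the determinant of this block, which is therefore
\[\prod_{j=0}^{n-1}u_j+(-1)^n\prod_{j=0}^{n-1}v_j(2\cos2t-2\cos s_j).\]
For $n=1$ this expression is the single entry of the block. By Lemma~\ref{lem:products}(ii) it equals $\alpha+\beta\sin pt/\sin t$.
\end{proof}

\begin{theorem}\label{th:main}
If $p\neq q$ and $p\not\equiv\pm1\pmod q$, then the matrices $M_{a,b}$ form an exceptional clique of size $(p-1)^2$ in $\Mat_{(p-1)(q-1)/4}(\Z)$.
\end{theorem}
\begin{proof}
The differences between the four integers $\pm n$, $\pm(n+1)$ are, up to sign, $1$, $p-1$, $p$ and $p+1$. So the hypothesis says that these four integers are distinct modulo $q$, and in particular none of them is zero modulo $q$.

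Let $(a,b)\neq(a',b')$ and take $\alpha,\beta$ from Proposition~\ref{prop:determinant}. For $t\in\Theta_q$, the identity $\cot A\pm\cot B=\sin(B\pm A)/(\sin A\sin B)$ with $A=nt$ and $B=(n+1)t$ gives
\[\alpha+\beta\,\frac{\sin pt}{\sin t}=\frac{(\beta+\alpha)\cot nt+(\beta-\alpha)\cot((n+1)t)}{\cot nt-\cot((n+1)t)}.\]
Since $|\beta+\alpha|+|\beta-\alpha|=2$ and the cotangent is odd, the numerator is $\cot dt-\cot d't$ for some distinct $d,d'\in\{\pm n,\pm(n+1)\}$ that do not depend on $t$. Lemma~\ref{lem:products}(i), now modulo $q$, yields
\[\det(M_{a,b}-M_{a',b'})=\prod_{t\in\Theta_q}\frac{\sin t\,(\cot dt-\cot d't)}{\sin t\,(\cot nt-\cot((n+1)t))}=\pm1.\]
Hence the $(p-1)^2$ matrices $M_{a,b}$ are distinct, and their differences are units.
\end{proof}

The dimension is smallest for $q=5$, which gives the quadratic bound of \cite{BCCGX}.

\begin{corollary}
We have $\omega(\Mat_{p-1}(\Z))\geq(p-1)^2$ for every odd prime $p\equiv\pm2\pmod5$. \qed
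\end{corollary}

\begin{remark}\label{rem:entries}
All entries of $M_{a,b}$ lie in $\{-4,\dotsc,4\}$. Indeed, $(C_af)(x,y)$ is a sum of values of $f$ at distinct points of $\F_p\times\{y\}$. Each coordinate of $f$ occurs in this sum at most twice, and if twice then with opposite signs, so its coefficient is $0$ or $\pm1$. A coordinate of $M_{a,b}f$ is a signed sum of five such sums. The two taken at $y+2$ and $y-2$ have no coordinate in common, because $y+2\neq\pm(y-2)$ for non-zero $y\in\F_q$.
\end{remark}

\begin{example}
Take $p=7$, $q=5$ and $g=3$, and view $\Mat_6(\Z)$ as $\Mat_3(\Mat_2(\Z))$, with blocks indexed by $x$. Then $C_1=0$, $C_2=1$, $C_6=C_5+1$, and
\[C_3=\begin{pmatrix}-1&0&1\\0&0&-1\\1&-1&0\end{pmatrix},\quad
C_4=\begin{pmatrix}1&-1&-1\\-1&0&0\\-1&0&1\end{pmatrix},\quad
C_5=\begin{pmatrix}-1&-1&0\\-1&-1&-1\\0&-1&0\end{pmatrix},\]
\[T=\begin{pmatrix}0&-1&\tau+1\\-\tau&1&0\\-1&\tau&-1\end{pmatrix},\quad\text{where}\quad\tau=\begin{pmatrix}-1&-1\\-1&0\end{pmatrix}.\]
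The matrices $C_a+TC_b$ form an exceptional clique of size $36$ in $\Mat_6(\Z)$.
\end{example}

\begin{remark}
Definition~\ref{def:matrices} relates to earlier work as follows. The eigenvalues $\sin((d-1)s)/\sin ds$ of the maps $-C_a$ at $s=2\pi/p$ form, up to sign, the clique of Leutbecher and Niklasch as it is constructed in \cite[Section~5]{BCCGX}. The substitution $x\mapsto gx$ plays the role of $\sigma$, the four shifts in $T$ play the role of $\eta_q-\eta_p$, and Lemma~\ref{lem:products}(ii) corresponds to the evaluation of the norm of this element in \cite[Lemma~6.4]{BCCGX}. There, the unit properties of that norm are established by a separate computation. The proof of Theorem~\ref{th:main} shows that they are already contained in the clique of Leutbecher and Niklasch for the prime $q$: with $v=\sin pt/\sin t$, the set $\{0,1,v,1+v\}$ is an affine image of the four elements indexed by $\pm n$ and $\pm(n+1)$.
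\end{remark}

\end{document}
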